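\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
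\DeclareMathOperator{\PGU}{PGU}

\title[Maximal curves with prescribed automorphism group]
      {Maximal curves with prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which finite groups are the full geometric automorphism group of a
maximal curve. Let $P$ be a finite $p$-group with noncyclic centre. Suppose
that $P$ has exponent $p$ and class at most two if $p$ is odd, and that its
Frattini subgroup is central and elementary abelian if $p=2$. We prove that
$P$ is the full automorphism group of an $\F_{q^2}$-maximal curve for every
sufficiently large power $q$ of $p$. As a result, in characteristic two the
automorphism groups of maximal curves are, on a logarithmic scale, as numerous
as all finite groups. This fails in every odd characteristic. For
$q\equiv1\pmod4$ we prove, with no assumption on the size of the group, that
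the automorphism group of an $\F_{q^2}$-maximal curve of genus at least two
has at most one nonabelian composition factor. This factor is $\PSL(2,r)$ with
$r$ odd, $\PSU(3,r)$ with $r\equiv1\pmod4$, $A_7$, $\PSL(3,r)$ with
$r\equiv3\pmod4$, or $M_{11}$. All groups of the first three types act on such
curves.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, an algebraic closure $\K$ of $\F_p$, and a power $q$ of $p$.
By a curve we mean a smooth, projective, geometrically irreducible one. A
curve $\X$ over $\F_{q^2}$ is $\F_{q^2}$-maximal when
\[
 \#\X(\F_{q^2})=q^2+1+2qg(\X).
\]
We write $\Aut_\K(\X)$ for its geometric automorphism group.

The best known maximal curves are very symmetric. The Hermitian curve
$\mathcal H_q$, for instance, has automorphism group $\PGU(3,q)$ when $q>2$;
see \cite{HKT} for this and other examples. Maximal curves with a large group
have been classified in several ranges: by Bartoli, Montanucci and Torres for
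$q=p$ \cite{BMT}, and by Ma and Wang for $q\ge125$ \cite{MaWang}. Small groups
were reached only recently. Borges and Reis found maximal curves of unbounded
genus with groups $C_2$ and $C_2\times C_2$ \cite{BorgesReis}. Bartoli,
Borges, Timpanella and Zini constructed maximal curves with trivial group in
every characteristic \cite{BBTZ}.

These results lead to the inverse problem: which finite groups are the
automorphism group of a maximal curve? Without maximality, every finite group
occurs in every characteristic, by a theorem of Madden and Valentini
\cite{MaddenValentini}. We show that for maximal curves the answer is very
different at the prime $p$ and at the other primes.

We begin with the prime $p$. Call a finite $p$-group $P$ \emph{admissible} if
its centre is not cyclic and
\begin{itemize}
\item for $p$ odd, $P$ has exponent $p$ and nilpotency class at most two;
\item for $p=2$, the Frattini subgroup of $P$ is central and elementary
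abelian.
\end{itemize}
Let $Z$ be the group of central elements of order dividing $p$. Then $Z$ and
$P/Z$ are elementary abelian, and we write
\begin{equation}\label{eq:kn}
 |Z|=p^k,\qquad |P/Z|=p^n,\qquad k\ge2.
\end{equation}

\begin{theorem}\label{thm:realization}
Let $P$ be an admissible $p$-group and let $h>k(n+1)$ be an integer. For every
sufficiently large power $q$ of $p$, there is an $\F_{q^2}$-maximal curve $\X$
with
\[
 \Aut_\K(\X)\simeq P,
 \qquad
 g(\X)=\frac{(p^k-1)p^h}{2}.
\]
\end{theorem}

The curves are fibre products of Artin--Schreier curves of the type studied by
van der Geer and van der Vlugt \cite{vdGvdV,vdGvdV2}. Each factor carries an
extraspecial group \cite{vdGvdV,LehrMatignon,BouwEtAl}. We first realize $P$
as a subgroup on a quotient of $\mathcal H_q$ whose genus does not depend on
$q$. We then deform this quotient so that all other automorphisms disappear,
and show that some deformed curve is still maximal. Certain $p$-groups, among
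them elementary abelian groups of large rank, were already known to be full
automorphism groups of Hermitian quotients \cite[Section~1.5]{MaWang}. In
Theorem~\ref{thm:realization} the group is given in advance.

Away from $p$, maximality imposes strong restrictions. Recall that a section
of a group is a quotient of one of its subgroups.

\begin{theorem}\label{thm:simple}
Let $q\equiv1\pmod4$, and let $\X$ be an $\F_{q^2}$-maximal curve of genus at
least two. Then $\Aut_\K(\X)$ has at most one nonabelian composition factor,
counted with multiplicity. Each of its nonabelian simple sections is one of
the following groups, where $r$ is a prime power.
\begin{enumerate}[\upshape (i)]
\item $\PSL(2,r)$ with $r\ge5$ odd, $\PSU(3,r)$ with $r\equiv1\pmod4$, or
$A_7$.
\item $\PSL(3,r)$ with $r\equiv3\pmod4$, or $M_{11}$.
\end{enumerate}
Conversely, every group in \textup{(i)} acts faithfully on an
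$\F_{q^2}$-maximal curve of genus at least two for some prime power
$q\equiv1\pmod4$.
\end{theorem}

The congruence holds for every $q$ when $p\equiv1\pmod4$, and for every square
$q$ when $p$ is odd. It cannot be dropped, as the Hermitian curves with
$q\equiv3\pmod4$ show. The theorem implies, for example, that no twist of the
Fricke--Macbeath curve, which admits $\PSL(2,8)$, is $\F_{q^2}$-maximal when
$q\equiv1\pmod4$.

For even $q$, the nonsolvable groups are already controlled by the vanishing
of the $2$-rank of the Jacobian \cite{GKzero}. Theorem~\ref{thm:simple} is
closer to the work of Giulietti and Korchm\'aros on curves of even genus
\cite{GKeven}, from which we borrow the plan of bounding a Sylow $2$-subgroup
and then using the classification of simple groups of small $2$-rank. Here the
parity of the genus plays no role. Instead we attach a sign to each
involution, using the Hermitian form that underlies the embedding theorem of
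Korchm\'aros and Torres \cite{KT}.

The contrast between $p$ and the other primes can be measured. Let $N(x)$ be
the number of isomorphism classes of groups of order at most $x$. Let $N_p(x)$
count those which are the automorphism group of a maximal curve of genus at
least two in characteristic $p$.

\begin{corollary}\label{cor:count}
As $x\to\infty$, one has $\log N_2(x)\sim\log N(x)$. If $p$ is odd, then
\[
 \Bigl(\frac{\log2}{\log p}\Bigr)^2+o(1)
 \le\frac{\log N_p(x)}{\log N(x)}
 \le\Bigl(\frac{\log2}{\log3}\Bigr)^2+o(1).
\]
\end{corollary}

We do not solve the inverse problem completely. Admissibility is not
necessary, since the trivial group occurs. We do not know whether the groups
in Theorem~\ref{thm:simple}(ii) occur. For $q\equiv3\pmod4$ we obtain bounds
on the Sylow subgroups, but no list of simple groups.

The fibre products are introduced in Section~\ref{sec:additive}, and their
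unwanted automorphisms are removed in Section~\ref{sec:rigidity}.
Section~\ref{sec:hermitian} constructs the Hermitian quotient to be deformed,
and Section~\ref{sec:maximal} completes the proof of
Theorem~\ref{thm:realization}. Sections~\ref{sec:tame} and~\ref{sec:simple},
which are independent of the earlier ones, prove Theorem~\ref{thm:simple}.
Corollary~\ref{cor:count} is deduced in Section~\ref{sec:count}.

\section{Fibre products of additive curves}
\label{sec:additive}

For $f,f'\in\K[x]$, write $f\equiv f'$ if $f-f'=w^p-w$ for some $w\in\K[x]$.
Since $cx^{pd}\equiv c^{1/p}x^d$, each class contains a unique polynomial all
of whose exponents are prime to $p$. We call it the reduced form.

Let $\Q$ be the $\K$-span of the monomials $1$, $x^{p^i}$ and $x^{p^i+p^j}$,
with $i,j\ge0$. The reduced form of $f\in\Q$ is
\begin{equation}\label{eq:reduced}
 \lambda(f)x+\sum_{j\ge0}a_j(f)x^{p^j+1},
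\end{equation}
where $a_0(f)=0$ if $p=2$. The coefficients are $\F_p$-linear in $f$. We say
that $f$ has \emph{height} $h$ if $a_h(f)\ne0$ and $a_j(f)=0$ for $j>h$.

For $b\in\K$, expanding \eqref{eq:reduced} gives
\begin{equation}\label{eq:translation}
 f(x+b)\equiv f(x)+E_f(b)x,
\end{equation}
where
\[
 E_f(b)=\sum_j\Bigl(a_j(f)b^{p^j}+\bigl(a_j(f)b\bigr)^{1/p^j}\Bigr).
\]
If $f$ has height $h\ge1$, then $E_f(b)^{p^h}$ is a separable additive
polynomial in $b$ of degree $p^{2h}$. Hence $E_f:\K\to\K$ is surjective, and
its kernel $\Rad(f)$ has order $p^{2h}$. The curve
\[
 \W_f:\qquad y^p-y=f(x)
\]
has genus $(p-1)p^h/2$. A translation removes the linear term of
\eqref{eq:reduced}, so over $\K$ the curve has an equation $y^p-y=xR(x)$ with
$R$ additive. It is therefore supersingular \cite{vdGvdV}; see also
\cite{BouwEtAl}.

A \emph{system of height} $h\ge1$ is a finite-dimensional $\F_p$-subspace
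$V\subset\Q$ whose nonzero elements all have height $h$. Given a basis
$f_1,\dots,f_k$ of $V$, consider the curve
\begin{equation}\label{eq:XV}
 \X_V:\qquad y_i^p-y_i=f_i(x),\qquad 1\le i\le k.
\end{equation}
It is a Galois cover of the $x$-line, branched only at infinity. Its Galois
group $Z_V\simeq\F_p^k$ acts by translating the $y_i$. Over any field
containing the coefficients of the $f_i$, the Jacobian of $\X_V$ is isogenous
to the product of the Jacobians of the curves $\W_f$, with one $f$ on each
line of $V$ \cite{KaniRosen}. In particular,
\begin{equation}\label{eq:genus}
 g(\X_V)=\frac{(p^k-1)p^h}{2},
\end{equation}
and $\X_V$ is maximal if and only if all these $\W_f$ are maximal.

Put
\[
 \Rad(V)=\bigcap_{i=1}^k\Rad(f_i).
\]
Let $A_V$ be the group of affine maps $x\mapsto ax+b$ such that, for every
$f\in V$, the polynomial $f(ax+b)$ is equivalent to an element of $V$. By
Artin--Schreier theory, these are the affine maps that lift to $\X_V$.

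A translation does not change $a_h(f)$, and $a_h$ is injective on $V$. So the
translations in $A_V$ are those by elements $b\in\Rad(V)$. For such $b$, the
polynomial $f_i(x+b)-f_i(x)$ is equivalent to zero and is additive up to a
constant. Hence every lift has the form
\begin{equation}\label{eq:lift}
 x\longmapsto x+b,\qquad y_i\longmapsto y_i+B_i(x)+\beta_i,
\end{equation}
with $B_i$ additive and $\beta_i\in\K$. These lifts commute with $Z_V$.

As in \cite{BBTZ}, the Castelnuovo--Severi inequality shows that there are no
further automorphisms once the genus is large.

\begin{proposition}\label{prop:aut}
If $V$ is a system of dimension $k\ge1$ and height $h>k$, there is an exact
sequence
\[
 1\longrightarrow Z_V\longrightarrow\Aut_\K(\X_V)\longrightarrow A_V
 \longrightarrow1.
\]
\end{proposition}

\begin{proof}
Let $\sigma\in\Aut_\K(\X_V)$. The field $\K(x,\sigma(x))$ contains $\K(x)$, so
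it is the function field of $\X_{V'}$ for a subspace $V'\subseteq V$, say of
dimension $j$. It has degree $p^j$ over both $\K(x)$ and $\K(\sigma(x))$,
because these two fields have the same index in $\K(\X_V)$. By
\eqref{eq:genus} and \cite[Theorem~3.11.3]{Stichtenoth},
\[
 \frac{(p^j-1)p^h}{2}\le(p^j-1)^2.
\]
As $p^h\ge2p^k$, this forces $j=0$. Thus $\sigma$ acts on the $x$-line. It
fixes the only branch point, so it acts by an element of $A_V$.
\end{proof}

\section{Rigidity of the fibre product}
\label{sec:rigidity}

In this section $V=\langle f_1,\dots,f_k\rangle$ is a system of height $h$ and
dimension $k\ge2$, and $U\subseteq\Rad(V)$ is a subgroup of order $p^n$. We
assume that $h\ge n+2$. Put
\[
 L(x)=\prod_{u\in U}(x-u)=\sum_{i=0}^nl_ix^{p^i}.
\]
For $s\in\K$ and $t\in\K^k$, let $V(s,t)$ be spanned by the polynomials
\begin{equation}\label{eq:deformation}
 f_i^{s,t}=
 \begin{cases}
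 f_i+t_iL,&i\ne2,\\
 f_2+t_2L+sL^{p+1},&i=2.
 \end{cases}
\end{equation}
The added terms lie in $\Q$ and involve $x^{p^i+p^j}$ only for
$i,j\le n+1<h$. They are also invariant under translation by $U$. Hence
$V(s,t)$ is a system of height $h$ and dimension $k$, and its radical contains
$U$. Note that
\[
 cL(x)\equiv M(c)x,\qquad M(c)=\sum_{i=0}^n(cl_i)^{1/p^i}.
\]
Since $M(c^{p^n})$ is a nonconstant polynomial in $c$, the map $M:\K\to\K$ is
surjective, has finite fibres, and is continuous in the Zariski topology.

The parameter $s$ removes the extra translations.

\begin{lemma}\label{lem:translations}
For all but finitely many $s$, one has $\Rad(V(s,t))=U$ for every $t$.
\end{lemma}

\begin{proof}
The radical does not depend on $t$ and is contained in the finite group
$\Rad(f_1)$. Let $b\in\Rad(f_1)\setminus U$, so that $c=L(b)\ne0$. Then
\[
 sL(x+b)^{p+1}-sL(x)^{p+1}\equiv\bigl(sc^p+(sc)^{1/p}\bigr)L(x).
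\]
Thus $b\in\Rad(f_2+sL^{p+1})$ if and only if
\[
 M\bigl(sc^p+(sc)^{1/p}\bigr)=-E_{f_2}(b).
\]
This equation has finitely many solutions $s$.
\end{proof}

The parameter $t$ removes the remaining affine maps.

\begin{lemma}\label{lem:scalars}
Fix $s$ with $\Rad(V(s,0))=U$. For $t$ outside a proper closed subset of
$\K^k$, the group $A_{V(s,t)}$ consists of the translations by $U$.
\end{lemma}

\begin{proof}
Replacing $V$ by $V(s,0)$, we may take $s=0$. Suppose that $x\mapsto ax+b$
lies in $A_{V(0,t)}$ and that $a\ne1$. There is a matrix $C=(c_{ij})$ over
$\F_p$ with
\[
 f_i^{0,t}(ax+b)\equiv\sum_jc_{ij}f_j^{0,t}(x).
\]
Consider the column vectors
\[
 \mathbf a=\bigl(a_h(f_i)\bigr)_i,\qquad
 \mathbf v=\bigl(\lambda(f_i)+M(t_i)\bigr)_i,\qquad
 \mathbf E(b)=\bigl(E_{f_i}(b)\bigr)_i.
\]
By \eqref{eq:translation}, comparison of the leading and the linear
coefficients of the reduced forms gives
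\begin{equation}\label{eq:compare}
 C\mathbf a=a^{p^h+1}\mathbf a,
 \qquad
 (C-aI)\mathbf v=a\,\mathbf E(b).
\end{equation}
The first equation leaves a finite set of pairs $(a,C)$, independent of $t$.
Fix one of them, with $a\ne0,1$.

The set $\Gamma=a\,\mathbf E(\K)$ is an irreducible closed curve in $\K^k$,
since it is the image of the nonconstant polynomial map
$b\mapsto a\,\mathbf E(b^{p^h})$. The map $t\mapsto\mathbf v$ is surjective,
and it is continuous because it is polynomial in the $t_i^{1/p^n}$. So it is
enough to show that the closed condition $(C-aI)\mathbf v\in\Gamma$ fails for
some $\mathbf v\in\K^k$.

Suppose that it always holds. Then either $C=aI$, or $\Gamma$ is a line
through the origin. In the first case $a\in\F_p^\ast$, and \eqref{eq:compare}
gives $a=a^{p^h+1}=a^2$, contrary to $a\ne1$. In the second case the nonzero
maps $E_{f_i}$ are proportional, so they have the same kernel. Then
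$|U|=|\Rad(V)|=p^{2h}$, contrary to $h\ge n+2$.
\end{proof}

\section{Hermitian quotients with a prescribed subgroup}
\label{sec:hermitian}

We now construct a maximal curve $\X_V$ on which a given admissible group
acts. The height of $V$ must be independent of $q$, so we need a way to lower
it. For a single equation, this reduction goes back to
\cite{vdGvdV,BouwEtAl}.

\begin{lemma}\label{lem:quotient}
Let $V$ be a system of height $h\ge2$ with coefficients in a finite field $F$.
Let $\sigma$ be an automorphism of $\X_V$ of order $p$, defined over $F$, with
$\sigma(x)=x+b$ and $b\ne0$. Then $\X_V/\langle\sigma\rangle$ is
$F$-isomorphic to $\X_{V'}$, where $V'$ is a system over $F$ of the same
dimension and of height $h-1$, in the variable $x^p-b^{p-1}x$.
\end{lemma}

\begin{proof}
After rescaling $x$ we may assume that $b=1$. Put $z=x^p-x$, and write
$\sigma$ as in \eqref{eq:lift}. We have $B_i(x)=B_i(1)x+C_i(z)$ with $C_i$
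additive. If $p=2$, the relation $\sigma^2=1$ gives $B_i(1)=0$. Define
\[
 w_i=B_i(1)\frac{x(x-1)}{2}+x\bigl(C_i(z)+\beta_i\bigr),
\]
omitting the first term when $p=2$. Then $w_i\in\Q$ and
$w_i(x+1)-w_i(x)=B_i(x)+\beta_i$. Hence the functions $z$ and $y_i'=y_i-w_i$
generate the fixed field of $\sigma$, and
\[
 y_i'^p-y_i'=f_i-w_i^p+w_i.
\]

The right-hand side lies in $\Q\cap F(z)$. The space $\Q$ is spanned by
products of two of the polynomials $1,x,z,z^p,z^{p^2},\dots$. So the
right-hand side equals
\[
 \alpha_ix^2+xD_i(z)+f_i'(z),\qquad f_i'\in\Q,
\]
for a constant $\alpha_i$ and a polynomial $D_i$. When $p=2$ we may take
$\alpha_i=0$, since $x^2=x+z$. The powers $1,x,\dots,x^{p-1}$ are linearly
independent over $\K(z)$, so $\alpha_i=0$ and $D_i=0$.

Let $V'$ be the span of the $f_i'$. Substituting $z=x^p-x$ raises the height
of an element of $\Q$ by one, and takes an element with linear reduced form to
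another such element. As $f_i'(x^p-x)\equiv f_i(x)$, every nontrivial
$\F_p$-combination of the $f_i'$ has height $h-1$.
\end{proof}

\begin{proposition}\label{prop:base}
Let $P$ be admissible, with $k$ and $n$ as in \eqref{eq:kn}. Let $q=p^m$ and
$m>h\ge k(n+1)$. There is a system $V$ over $\F_{q^2}$, of dimension $k$ and
height $h$, with the following properties.
\begin{enumerate}[\upshape (i)]
\item The curve $\X_V$ is $\F_{q^2}$-maximal.
\item For some subgroup $U\subseteq\Rad(V)\cap\F_{q^2}$ of order $p^n$, the
lifts to $\X_V$ of the translations by $U$ form a group isomorphic to $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a basis $z_1,\dots,z_k$ of $Z$, and elements $e_1,\dots,e_n$ lifting a
basis of $P/Z$. Then $P$ is presented by the requirement that the $z_a$ be
central of order dividing $p$, together with relations
\begin{equation}\label{eq:presentation}
 [e_i,e_j]=\prod_az_a^{\alpha_{aij}}\quad(i<j),
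 \qquad
 e_j^p=\prod_az_a^{\alpha_{ajj}}.
\end{equation}
Here $\alpha_{aij}\in\F_p$, and $\alpha_{ajj}=0$ if $p$ is odd.

\medskip
\noindent\emph{A curve of height $m$.}
Write $\Tr$ for the trace from $\F_q$ to $\F_p$. Fix
$\theta\in\F_{q^2}\setminus\F_q$ and $\F_p$-independent elements
$\gamma_1,\dots,\gamma_k\in\F_q$. Put $c_a=\gamma_a/(\theta-\theta^q)$, so
that $c_a^q=-c_a$. The curve
\[
 \mathcal Y:\qquad y_a^p-y_a=c_ax^{q+1},\qquad1\le a\le k,
\]
is a quotient of $\mathcal H_q$, and its maximality is easily checked
directly. For $x\in\F_{q^2}$, the element $c_ax^{q+1}$ has trace zero over
$\F_q$. So $\mathcal Y$ has $p^kq^2+1$ rational points, and its genus is
$(p^k-1)q/2$.

For $b\in\F_{q^2}$, choose $\beta_a\in\F_{q^2}$ with
$\beta_a^p-\beta_a=c_ab^{q+1}$, and put
\[
 B_{a,b}(x)=-\sum_{j=0}^{m-1}(c_ab^qx)^{p^j}.
\]
Since $B_{a,b}^p-B_{a,b}=c_abx^q+c_ab^qx$, the map
\[
 \sigma_b:(x,y_a)\longmapsto\bigl(x+b,\ y_a+B_{a,b}(x)+\beta_a\bigr)
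\]
is an automorphism of $\mathcal Y$ over $\F_{q^2}$.

Write $b=u+\theta v$ and $b'=u'+\theta v'$ with $u,v,u',v'\in\F_q$. The
commutator $[\sigma_b,\sigma_{b'}]$ fixes $x$ and translates $y_a$ by
\begin{equation}\label{eq:commutator}
 B_{a,b}(b')-B_{a,b'}(b)=\Tr\bigl(\gamma_a(vu'-uv')\bigr).
\end{equation}
The power $\sigma_b^p$ fixes $x$ and translates $y_a$ by
$\binom p2B_{a,b}(b)$. This is zero for odd $p$. For $p=2$ we have
$c_a\in\F_q$, and it equals
\begin{equation}\label{eq:square}
 \Tr(c_ab^{q+1})
 =\Tr(\sqrt{c_a}\,u)+\Tr(\gamma_avu)+\Tr(c_a\theta^{q+1}v^2).
\end{equation}

\medskip
\noindent\emph{Embedding the group.}
Choose $v_1,\dots,v_n\in\F_q$ so that the elements
\begin{equation}\label{eq:independent}
 \gamma_av_j,\quad\text{together with the }\sqrt{c_a}\text{ if }p=2,
\end{equation}
are linearly independent over $\F_p$. The $\sqrt{c_a}$ are independent, and
the $v_j$ can be chosen one at a time: at each step fewer than
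$p^{k(n+1)}<q$ values are excluded.

The trace pairing is nondegenerate, so there are $u_1,\dots,u_n\in\F_q$ with
\[
 \Tr(\gamma_av_iu_j)=
 \begin{cases}
 \alpha_{aij},&i<j,\\
 0,&i\ge j,
 \end{cases}
\]
and, if $p=2$, also with
\[
 \Tr(\sqrt{c_a}\,u_j)=\alpha_{ajj}+\Tr(c_a\theta^{q+1}v_j^2).
\]
Put $b_j=u_j+\theta v_j$. By \eqref{eq:commutator} and \eqref{eq:square}, the
$\sigma_{b_j}$ and the translations $y_a\mapsto y_a+1$ satisfy
\eqref{eq:presentation}. The $b_j$ are independent over $\F_p$, even modulo
$\F_q$. Hence the group $P'$ generated by these automorphisms has order
$p^{n+k}$, and $P'\simeq P$.

\medskip
\noindent\emph{Lowering the height.}
There are at most $k(n+1)\le h$ elements in \eqref{eq:independent}. Choose an
$\F_p$-subspace $U_0\subset\F_q$ of dimension $m-h$ which is orthogonal to all
of them for the trace pairing. Let $S$ be generated by the $\sigma_w$, where
$w$ runs through a basis of $U_0$. By \eqref{eq:commutator} and
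\eqref{eq:square}, the group $S$ is elementary abelian and centralizes $P'$.
It acts faithfully on $x$, and $S\cap P'=1$.

Therefore $P'$ acts faithfully on $\mathcal Y/S$. This quotient is maximal,
because it is covered by $\mathcal Y$ over $\F_{q^2}$
\cite[Proposition~6]{Lachaud}. Applying Lemma~\ref{lem:quotient} $m-h$ times
identifies it with $\X_V$ for a system $V$ of height $h$. The new variable is
an additive polynomial in $x$, over $\F_{q^2}$, with kernel $U_0$. So $P'$
acts on it through $p^n$ translations defined over $\F_{q^2}$. Since
$|P'|=p^{n+k}$, the group $P'$ consists of all their lifts.
\end{proof}

\section{Maximal curves with prescribed automorphism group}
\label{sec:maximal}

The deformations of Section~\ref{sec:rigidity} preserve supersingularity but,
in general, not maximality. The next lemma shows that maximality can be
recovered from a finite amount of data. Fix an odd prime $\ell\ne p$.

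\begin{lemma}\label{lem:level}
A supersingular curve over $\F_{q^2}$ is $\F_{q^2}$-maximal if and only if
Frobenius acts as $-q$ on the $\ell$-torsion of its Jacobian.
\end{lemma}

\begin{proof}
Frobenius acts semisimply on the Tate module, and its eigenvalues are $-q$
times roots of unity. Dividing it by $-q$ gives an element of finite order in
$\mathrm{GL}_{2g}(\mathbb Z_\ell)$, which is the identity exactly when the
curve is maximal. The kernel of reduction modulo $\ell$ is torsion-free,
because $\ell$ is odd.
\end{proof}

Let $\mathcal B$ be the variety over $\F_p$ of $k$-tuples of polynomials of
height $h$, each the sum of a constant and a polynomial \eqref{eq:reduced},
whose leading coefficients are independent over $\F_p$. It is an open subset
of an affine space, and each of its points gives a curve \eqref{eq:XV}. We
call a point of $\mathcal B(\F_{q^2})$ maximal if this curve is
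$\F_{q^2}$-maximal.

\begin{proposition}\label{prop:specialization}
Fix $p,k,h$, positive integers $d,e$, and a constructible subset
$\Sigma\subseteq\mathcal B$. For all sufficiently large $q$ the following
holds. Let $\varphi:\A^d\to\mathcal B$ be given by polynomials over $\F_{q^2}$
of degree at most $e$. If $\varphi(0)$ is maximal and $\varphi^{-1}(\Sigma)$
is dense, then $\varphi(\F_{q^2}^d)$ contains a maximal point of $\Sigma$.
\end{proposition}

\begin{proof}
Over $\mathcal B$, each of the curves $\W_f$ varies in a smooth proper family,
since the degree of $f$ is constant and prime to $p$. Let
$\mathcal J\to\mathcal B$ be the product of their Jacobians. Define
\[
 Y_\varphi=\operatorname{Isom}_{\A^d}
 \bigl(\mathcal J_{\varphi(0)}[\ell]\times\A^d,\
 \varphi^\ast\mathcal J[\ell]\bigr).
\]
This is a finite \'etale cover of $\A^d$, of bounded degree, defined over
$\F_{q^2}$. A rational point of $Y_\varphi$ above $z$ is a
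Frobenius-equivariant isomorphism from $\mathcal J_{\varphi(0)}[\ell]$ to
$\mathcal J_{\varphi(z)}[\ell]$. By Lemma~\ref{lem:level}, its existence
implies that $\varphi(z)$ is maximal.

The identity is a rational point of $Y_\varphi$ above $0$. The connected
component $Y^0$ containing it is smooth and has a rational point, so it is
geometrically irreducible, of dimension $d$.

The maps $\varphi$ are parametrized by a constructible subset of a fixed
affine space over $\F_p$. After stratifying this set, the schemes $Y_\varphi$
are the fibres of a single morphism of finite type. Hence the Lang--Weil
estimate \cite{LangWeil} applies with a constant independent of $q$ and
$\varphi$:
\[
 \#Y^0(\F_{q^2})=q^{2d}+O(q^{2d-1}).
\]
For the same reason, the complement of the dense constructible set
$\varphi^{-1}(\Sigma)$ lies in a hypersurface of bounded degree. Only
$O(q^{2d-2})$ rational points of $Y^0$ lie above it. Thus, for large $q$, some
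rational point of $Y^0$ lies above $\varphi^{-1}(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Since $k\ge2$ and $h>k(n+1)$, we have $h>k$ and $h\ge n+2$. Let
$\Sigma\subseteq\mathcal B$ be the set of tuples whose span $V'$ satisfies
$|A_{V'}|=p^n$. By \eqref{eq:translation}, membership in $A_{V'}$ is a
constructible condition on the affine map and the tuple. So $\Sigma$ is
constructible, and it does not depend on $q$.

Let $q>p^h$, and take $V$ and $U$ from Proposition~\ref{prop:base}. The
polynomial $L$ of Section~\ref{sec:rigidity} then has coefficients in
$\F_{q^2}$. The terms added in \eqref{eq:deformation} are invariant under $U$.
Hence the formulas \eqref{eq:lift} that define the action of $P$ on $\X_V$
also define a faithful action of $P$ on every $\X_{V(s,t)}$.

Put $e=p^{n+1}$. In \eqref{eq:deformation}, replace each parameter by its
$e$th power, and pass to reduced forms while keeping the constant terms. This
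extracts roots of order at most $e$ from the added terms. So we obtain a
morphism
\[
 \varphi:\A^{k+1}\longrightarrow\mathcal B
\]
over $\F_{q^2}$, of degree at most $e$. At a rational point, the reduction
changes the equations only by substitutions $y_i\mapsto y_i+w_i(x)$ with
$w_i\in\F_{q^2}[x]$. In particular, $\varphi(0)$ is maximal.

By Lemmas~\ref{lem:translations} and~\ref{lem:scalars}, the set
$\varphi^{-1}(\Sigma)$ is dense. For large $q$,
Proposition~\ref{prop:specialization} gives an $\F_{q^2}$-maximal curve $\X$
in the family whose parameter lies in $\Sigma$. By Proposition~\ref{prop:aut},
it has exactly $p^{n+k}=|P|$ automorphisms. Therefore $\Aut_\K(\X)\simeq P$,
and the genus is given by \eqref{eq:genus}.
\end{proof}

\section{Automorphisms of order prime to \texorpdfstring{$p$}{p}}
\label{sec:tame}

From now on $\X$ is an arbitrary $\F_{q^2}$-maximal curve of genus $g\ge2$.
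Put $G=\Aut_\K(\X)$, and let $\Phi$ be the Frobenius morphism over $\F_{q^2}$.
We use three known facts. Every element of $G$ commutes with $\Phi$
\cite[Theorem~3.10]{GSY}. A subgroup of order prime to $p$ which fixes a point
acts faithfully on the tangent space there, and so is cyclic. Finally, for a
rational point $P_0$,
\begin{equation}\label{eq:fundamental}
 qy+\Phi(y)\sim(q+1)P_0\qquad\text{for all }y\in\X(\K);
\end{equation}
see \cite[Corollary~1.2]{FGT}.

Let $\LL=\mathcal O((q+1)P_0)$. By \eqref{eq:fundamental}, its class is fixed
by $G$. The lifts to $\LL$ of the elements of $G$ therefore form a central
extension
\[
 1\longrightarrow\K^\ast\longrightarrow\widetilde G\longrightarrow G
 \longrightarrow1.
\]
Suppose that a subgroup $E\le G$ has abelian preimage. Then the extension
splits over $E$, because $\K^\ast$ is divisible, and so $E$ acts on $\LL$. By
Hilbert's Theorem~90, there is then a nonzero $E$-invariant rational section
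of $\LL$. The same remarks apply to the powers of $\LL$.

We first record two bounds that come from invariant divisors. Orbits of
rational points were used to restrict $|G|$ in \cite{GSY}.

\begin{lemma}\label{lem:sylow}
Let $\ell\ne p$ be any prime.
\begin{enumerate}[\upshape (i)]
\item Every $\ell$-subgroup of $G$ has a cyclic subgroup of index dividing
$(q+1)^2$.
\item If $G$ contains $C_\ell^{\,\rho}$ with $\rho\ge2$, then
$\ell^{\rho-2}$ divides $q+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the sum of the rational points of $\X$, and let $u$ be a separating
element of $\K(\X)^G$. The divisor $R-q\operatorname{div}(du)$ is
$G$-invariant and has degree
\[
 q^2+1+2gq-q(2g-2)=(q+1)^2.
\]
The length of a shortest orbit of an $\ell$-subgroup divides the lengths of
all its orbits, and hence divides $(q+1)^2$. The stabilizer of a point in this
orbit is cyclic. This proves (i).

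Let $E\simeq C_\ell^{\,\rho}$. Commutators of lifts of elements of $E$ are
$\ell$th roots of unity, so the lifts to $\LL^\ell$ commute. Hence there is an
$E$-invariant divisor of degree $\ell(q+1)$. Every orbit of $E$ has length
divisible by $\ell^{\rho-1}$, and (ii) follows.
\end{proof}

\begin{remark}\label{rem:fixed-p}
Let $p$ be odd, and let $2^a$ be the exact power of $2$ dividing $p+1$. The
power of $2$ dividing $q+1$ is at most $2^a$. So, for every maximal curve of
genus at least two in characteristic $p$, a Sylow $2$-subgroup of $G$ has a
cyclic subgroup of index at most $4^a$. Also, $A_n$ contains an elementary
abelian $2$-group of rank $2\lfloor n/4\rfloor$, so it embeds in $G$ only if
$n\le2a+7$.
\end{remark}

For $q\equiv1\pmod4$, these bounds still allow groups such as $\PSL(2,8)$,
$\PSU(3,3)$, $J_1$ and the Ree groups. To exclude them we use
\eqref{eq:fundamental} for all points $y$ at once.

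On $\X\times\X$, let $\Delta$ be the diagonal and let
$\Gamma_\Phi=\{(\Phi(y),y)\}$. The divisor $q\Delta+\Gamma_\Phi$ cuts out
$qy+\Phi(y)$ on $\X\times\{y\}$, and $(q+q^2)P_0$ on $\{P_0\}\times\X$. By
\eqref{eq:fundamental} and the seesaw theorem, it is the divisor of a section
\[
 H\in H^0\bigl(\X\times\X,\ \LL\boxtimes\LL^q\bigr),
\]
unique up to a scalar. This is the Hermitian form of \cite{KT}. Its divisor is
invariant under the diagonal action of $G$. Hence $\widetilde G$ acts on $H$
through a character
\[
 \mu:\widetilde G\longrightarrow\K^\ast,
 \qquad
 \mu(c)=c^{q+1}\quad\text{for }c\in\K^\ast.
\]

Assume that $q$ is odd. An involution $\sigma\in G$ has exactly two lifts
$\pm\widetilde\sigma$ of order two, and $\mu(-1)=1$. We define the \emph{sign}
of $\sigma$ to be $\mu(\widetilde\sigma)\in\{\pm1\}$. Conjugate involutions
have the same sign.

For $x\in\Fix(\sigma)$, let $\epsilon(x)=\pm1$ be the scalar by which
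$\widetilde\sigma$ acts on the fibre of $\LL$ at $x$. Since $\sigma$ acts as
$-1$ on the tangent space at $x$, a nonzero rational section $w$ of $\LL$ with
$\widetilde\sigma w=\eta w$ satisfies
\begin{equation}\label{eq:parity}
 \eta=\epsilon(x)(-1)^{\ord_x(w)}.
\end{equation}

\begin{lemma}\label{lem:sign}
If $\sigma$ has sign $+1$, then $\epsilon$ is constant on $\Fix(\sigma)$.
\end{lemma}

\begin{proof}
Let $y\in\Fix(\sigma)$. Restricting $H$ to $\X\times\{y\}$ gives a section $w$
of $\LL$ with divisor $qy+\Phi(y)$. As $H$ is fixed by $\widetilde\sigma$, we
have $\widetilde\sigma w=\epsilon(y)^{-q}w=\epsilon(y)w$. Applying
\eqref{eq:parity} at $y$ shows that $\ord_y(w)$ is even. Since $q$ is odd,
this means that $\Phi(y)=y$. So $w$ does not vanish at any other fixed point
$x$, and \eqref{eq:parity} gives $\epsilon(x)=\epsilon(y)$.
\end{proof}

\begin{proposition}\label{prop:fusion}
Let $q\equiv1\pmod4$, and let $A\le G$ be isomorphic to $C_2^{\,3}$ or
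$C_4\times C_4$. Then the involutions of $A$ are not all conjugate in $G$.
\end{proposition}

\begin{proof}
Commutators of lifts define an alternating pairing $A\times A\to\K^\ast$. Each
of its values $c$ satisfies $c^4=1$ and $c^{q+1}=\mu(c)=1$. Since
$q+1\equiv2\pmod4$, the values are $\pm1$. Hence the pairing is trivial on
some subgroup $E\simeq C_2\times C_2$. Indeed, if $A\simeq C_4\times C_4$, we
take the subgroup of squares. If $A\simeq C_2^{\,3}$, we use that an
alternating form in dimension three has an isotropic plane.

The preimage of $E$ is abelian, so we may fix an action of $E$ on $\LL$. Then
$\mu$ restricts to a character of $E$, whose kernel contains an involution.
Suppose that all involutions of $A$ are conjugate. It follows that all three
involutions of $E$ have sign $+1$.

Let $w$ be a nonzero $E$-invariant rational section of $\LL$. We compute the
degree of its divisor modulo $4$. Free orbits of $E$ contribute multiples of
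$4$. Every other orbit has length two, and lies in $\Fix(\sigma)$ for a unique
involution $\sigma\in E$.

Fix such a $\sigma$. Cyclic subgroups of $A$ have index divisible by $4$, and
$\Fix(\sigma)$ is a union of $A$-orbits. So $\Fix(\sigma)$ consists of an even
number of $E$-orbits. By Lemma~\ref{lem:sign} and \eqref{eq:parity}, the
orders of $w$ along these orbits all have the same parity. Their total
contribution to the degree is therefore divisible by $4$. We conclude that $4$
divides $\deg\LL=q+1$, a contradiction.
\end{proof}

\section{Composition factors}
\label{sec:simple}

The $2$-rank of a finite group is the largest $\rho$ for which it contains
$C_2^{\,\rho}$. We need the following part of the classification of finite
simple groups. For the list, see \cite{ABG}, \cite{GH} and
\cite[Section~5.6]{GLS}; the classes of involutions are also described in
\cite{GLS}.

\begin{proposition}\label{prop:groups}
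Let $T$ be a nonabelian finite simple group of $2$-rank at most three. Then
one of the following holds.
\begin{enumerate}[\upshape (i)]
\item The $2$-rank is two, and $T$ is $\PSL(2,r)$, $\PSL(3,r)$ or $\PSU(3,r)$
with $r$ odd, or one of $\PSU(3,4)$, $A_7$, $M_{11}$.
\item The $2$-rank is three, and $T$ is $G_2(r)$, ${}^3D_4(r)$ or
${}^2G_2(r)$ with $r$ odd, or one of $\PSL(2,8)$, $\PSU(3,8)$,
$\mathrm{Sz}(8)$, $M_{12}$, $J_1$, $\mathrm{O'N}$.
\end{enumerate}
Unless $T=M_{12}$, all involutions of $T$ are conjugate.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Since $q\equiv1\pmod4$, Lemma~\ref{lem:sylow}(i) shows that a Sylow
$2$-subgroup of $G=\Aut_\K(\X)$ has a cyclic subgroup of index at most $4$.
This property passes to sections. In particular, $C_2^{\,4}$ is not a section
of $G$.

\medskip
\noindent\emph{Simple subgroups.}
Let $T\le G$ be nonabelian simple. Then $T$ appears in
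Proposition~\ref{prop:groups}. It is not $M_{12}$, whose Sylow $2$-subgroups
have order $64$ and exponent $8$. So all involutions of $T$ are conjugate. By
Proposition~\ref{prop:fusion}, the group $T$ contains neither $C_2^{\,3}$ nor
$C_4\times C_4$.

The first condition excludes all groups of $2$-rank three. The second excludes
$\PSL(3,r)$ for $r\equiv1\pmod4$ and $\PSU(3,r)$ for $r\equiv3\pmod4$, whose
diagonal subgroups contain $C_4\times C_4$. It also excludes $\PSU(3,4)$,
whose Sylow $2$-subgroups contain $C_4\times C_4$. The remaining groups are
those in the theorem.

\medskip
\noindent\emph{Simple sections.}
Let $T=G_1/G_2$ be a nonabelian simple section of $G$. It acts faithfully on
$\X/G_2$. This curve is $\F_{q^2}$-maximal, since $G_2$ is defined over
$\F_{q^2}$. If its genus is at least two, the previous step applies to it. The
genus is not one, because a curve of genus one has solvable automorphism
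group. If the genus is zero, then $T\le\PGL(2,\K)$. By Dickson's
classification \cite[Theorem~A.8]{HKT}, the group $T$ is then $\PSL(2,p^f)$ or
$A_5\simeq\PSL(2,5)$.

\medskip
\noindent\emph{The number of factors.}
Suppose that $G$ is not solvable, and let $G_0$ be its largest solvable normal
subgroup. The socle of $G/G_0$ is a direct product of nonabelian simple
groups, each containing $C_2\times C_2$. As $C_2^{\,4}$ is not a section of
$G$, there is only one factor $T$. Thus $T\le G/G_0\le\Aut(T)$. The groups in
our list have solvable outer automorphism groups, so $T$ is the only
nonabelian composition factor of $G$.

\medskip
\noindent\emph{The converse.}
For odd $r$, put $q=r^2$. Then $\PSL(2,r)$ lies in the stabilizer
$\PGL(2,q)\le\PGU(3,q)$ of a conic, so it acts on $\mathcal H_q$. For
$r\equiv1\pmod4$, the group $\PSU(3,r)$ acts on $\mathcal H_r$. Finally,
$A_7\le\PSU(3,5)$ acts on $\mathcal H_5$; see \cite[Appendix~A]{HKT}.
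\end{proof}

\section{Counting automorphism groups}
\label{sec:count}

We use two enumeration theorems. Sims \cite{Sims} proved that the number of
groups of prime-power order $\ell^a$ is at most
$\ell^{2a^3/27+O(a^{8/3})}$, with an absolute implied constant. Pyber
\cite{Pyber} proved that the number of groups of order $m$ with prescribed
Sylow subgroups is at most $m^{O(\log m)}$.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
For a prime $\ell$, put
\[
 \Lambda_\ell(x)=\frac{2}{27}\,\frac{(\log x)^3}{(\log\ell)^2}.
\]

For the lower bounds we follow Higman \cite{Higman}. Let $k\ge2$. A surjective
linear map $\bigwedge^2\F_p^n\to\F_p^k$ defines, through
\eqref{eq:presentation} with all $\alpha_{ajj}=0$, an admissible group of
order $p^{n+k}$ with commutator subgroup $\F_p^k$. The isomorphism class of
this group determines the kernel of the map up to the action of
$\mathrm{GL}_n(\F_p)$. Counting kernels, we obtain at least
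\[
 p^{\,k\left(\binom n2-k\right)-n^2}
\]
admissible groups. Take $n+k=\lfloor\log x/\log p\rfloor$ and
$k=\lfloor(n+k)/3\rfloor$. By Theorem~\ref{thm:realization},
\begin{equation}\label{eq:lower}
 \log N_p(x)\ge(1+o(1))\Lambda_p(x).
\end{equation}

For the upper bounds, suppose that $\prod\ell^{a_\ell}\le x$ and let $\ell_0$
be a prime. Then
\[
 \sum_{\ell\ge\ell_0}a_\ell^3\log\ell
 \le\Bigl(\frac{\log x}{\log\ell_0}\Bigr)^2\log x,
\]
while $\sum a_\ell^{8/3}\log\ell=O((\log x)^{8/3})$. With $\ell_0=2$, the
theorems of Sims and Pyber give $\log N(x)\le(1+o(1))\Lambda_2(x)$. Together
with \eqref{eq:lower}, this yields
\[
 \log N_2(x)\sim\log N(x)\sim\Lambda_2(x).
\]

Now let $p$ be odd. By Remark~\ref{rem:fixed-p}, the Sylow $2$-subgroup of a
group counted by $N_p(x)$ has a normal cyclic subgroup whose index is bounded
in terms of $p$. Such a $2$-group is determined by this subgroup, the
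quotient, the action and a cocycle, so there are only $x^{O_p(1)}$ choices for
it. Taking $\ell_0=3$ for the other Sylow subgroups, we obtain
\[
 \log N_p(x)\le(1+o(1))\Lambda_3(x).
\]
Dividing this inequality and \eqref{eq:lower} by $\Lambda_2(x)$ gives the
stated bounds.
\end{proof}

\end{document}
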